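\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
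\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[The level of a family of Galois representations]{The level of a $p$-adic family of Galois representations and Selmer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the zeros of the Galois level of a $p$-adic family of representations with Zariski dense image in a simple group of arbitrary type. Away from $p$ they are exactly the points at which the specialization fails to be Zariski dense. There is no hypothesis on $p$ or on the residual representation. For nearly ordinary families of Galois representations we deduce that a regular point can be a zero of the level only if a Selmer group attached to its smaller monodromy group is non-zero. This extends to all ranks the comparison between levels and congruences begun by Hida for $\GL_2$ and by Hida--Tilouine for $\GSp_4$.
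\end{abstract}
\maketitle

\section{Introduction}
In \cite{Hida} Hida proved, under a local hypothesis on the residual representation, that the Galois image of a non-CM ordinary family of modular forms contains a congruence subgroup over the Iwasawa algebra. He also found that the level of this subgroup has arithmetic meaning. Its zeros are related to the points where the family meets Eisenstein and CM families, and through them to $p$-adic $L$-functions. Hida and Tilouine \cite{HT} took up the corresponding problem in higher rank. The expectation is that the level vanishes precisely where the monodromy group of the family drops, and that such points are detected by Selmer groups.

In dimension two the existence of a level has been established in increasing generality by Lang \cite{Lang}, Bella\"iche \cite{Bel} and Conti--Lang--Medvedovsky \cite{CLM}. The last of these papers needs no arithmetic input, but assumes that $p$ is odd and that the residual image contains a suitable regular semisimple element. Comparisons between the level and a congruence ideal were obtained for ordinary Siegel families in \cite{HT}, and for a Lie algebra version of the level of finite slope families by Conti--Iovita--Tilouine \cite{CIT} for $\GL_2$ and by Conti \cite{Conti} for $\GSp_4$. They too require regularity and restrict the residual image. For general groups there are results when the residual image is as large as possible, see \cite{AB}. In that situation the monodromy never drops.

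In this paper we locate the zeros of the level for every simple group and every prime $p$, with no residual hypothesis (Theorem \ref{main}). For nearly ordinary families we then show that a regular zero forces a Selmer group to be non-zero (Theorem \ref{selmer}).

Let us describe the argument. Suppose that the specialization $\rho_x$ at a point $x$ is Zariski dense. A central polynomial provides a function $c$ with $c(x)\neq0$ all of whose multiples come from the completed group ring of the image $\Gamma$. If $\Gamma$ has an element which is trivial modulo $p^2c^2$ and non-trivial at $x$, then successive approximation yields a congruence subgroup of level prime to $x$. If it has none, then $\rho_x$ factors through the reduction of $\Gamma$ along a divisor which does not pass through $x$. Most of the paper is devoted to excluding this.

The difficulty is that such a divisor may lie in characteristic $p$, where the adjoint representation can be reducible. In section \ref{normal} we prove, in all characteristics, that a non-trivial closed normal subgroup of $\Gamma$ contains the commutators of a congruence subgroup. In section \ref{quotients} we use this to control the $p$-adic Lie quotients of $\Gamma$ by induction. Over local fields the structure of compact Zariski dense subgroups is due to Pink \cite{Pink}, and the study of normal subgroups through conjugates of a regular element goes back at least to Riehm \cite{Riehm}. Trace identities are applied to pro-$p$ groups of $2\times2$ matrices by Zubkov \cite{Zub}, and together with the Hilbert basis theorem by Ben-Ezra and Zelmanov \cite{BZ}.

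Selmer groups appear in section \ref{sel}. There we use a version of Ribet's lattice construction \cite{Ribet} for reductive groups. The principle that finiteness of Selmer groups keeps a limit of Galois representations from degenerating is applied in \cite{BK} to representations of Saito--Kurokawa type.

We do not compute the multiplicities of the zeros or the part of the level above $p$, and we do not prove a converse to Theorem \ref{selmer}.

\section{Setup}\label{setup}
Let $p$ be any prime. A \emph{coefficient ring} is a complete Noetherian local domain $B$ with finite residue field of characteristic $p$. Its fraction field $K$ may have characteristic $0$ or $p$. The integral closure of $B$ in a finite extension of $K$ is finite over $B$ and is again a coefficient ring. We refer to passing to it as \emph{enlarging} $B$. Finite $B$-modules are compact and their submodules are closed. A closed subring of $B$ which is topologically generated by finitely many elements is a coefficient ring.

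Let $\Gamma$ be a topologically finitely generated profinite group and put $\Lambda=\bfZ_p[[\Gamma]]$. A representation of $\Gamma$ on a finite-dimensional $K$-vector space $V$ is \emph{bounded} if $V$ is spanned by a finite $\Gamma$-stable $B$-module on which the action is continuous. Then $\Lambda$ acts on $V$. Every algebraic representation of the Zariski closure of $\Gamma$ in $\GL(V)$ is a subquotient of a sum of tensor products of copies of $V$ and $V^\vee$. So it is bounded after enlarging $B$.

\begin{definition}\label{triple}
A \emph{triple} $(\Gamma,H,B)$ consists of a normal coefficient ring $B$, a split simple adjoint group $H$ over $K$, and a Zariski dense embedding $\Gamma\subset H(K)$ for which $\fh=\Lie H$ is bounded. It is \emph{tight} if $B$ is finite over the closed subring generated by the coefficients of the characteristic polynomials on $\fh$ of finitely many elements of $\Gamma$.
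\end{definition}

We regard $H$ as a closed subgroup of $\GL(\fh)$, and hence $\fh$ as a subspace of $\End(\fh)$. We fix a reflexive $\Gamma$-stable $B$-lattice $M\subset\fh$ and set
$$\mE=\End_B(M),\qquad \Gamma(a)=\Gamma\cap(1+a\mE)\quad(a\in B).$$
When enlarging $B$ we replace $M$ by the reflexive hull of the lattice that it generates. This does not change the groups $\Gamma(a)$.

The weights of a non-trivial representation $L$ of a simple group span the rational character space and have sum zero. Hence the eigenvalues of an element on any representation are integral over the ring generated by its eigenvalues on $L$. In particular, for a tight triple $B$ is finite over every closed subring over which the eigenvalues on $L$ of all elements of $\Gamma$ are integral.

\begin{lemma}\label{tight}
For every triple $(\Gamma,H,B)$ there is a tight triple $(\Gamma,H_1,B_1)$ of the same characteristic with $\dim H_1=\dim H$. In characteristic $0$ one can arrange that $\fh_1$ and $\fh$ become isomorphic $\Lambda$-modules over $\ov K$.
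\end{lemma}

\begin{proof}
Let $L$ be a non-trivial irreducible representation of $H$, with $L=\fh$ in characteristic $0$. Let $\gamma_1,\dots,\gamma_m$ generate $\Gamma$ topologically. Let $C\subset B$ be the closed subring generated by the coefficients of the characteristic polynomials on $L$ of the words of length at most $n$ in the $\gamma_i$. By Shirshov's height theorem \cite[Chapter 4]{Rowen}, for large $n$ the $C$-algebra $R\subset\End(L)$ generated by the $\gamma_i$ is a finite $C$-module. It is therefore compact, so it contains the image of $\Lambda$.

The algebra $R\otimes_C{\rm Frac}(C)$ is finite-dimensional and simple. Thus $L\otimes \ov K$ descends to a bounded representation over the integral closure $B_1$ of $C$ in a finite extension of ${\rm Frac}(C)$. The Zariski closure of $\Gamma$ in this representation is isogenous to $H$ over $\ov K$. We let $H_1$ be its adjoint group and enlarge $B_1$ to split it.
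\end{proof}

For a non-trivial irreducible representation $L$ of $H$, let $\Lambda_L$ be the image of $\Lambda$ in $\End(L)$. Write $Z_L\subset B$ for its center, $K_L$ for the fraction field of $Z_L$, and $B_L=B\cap K_L$.

\begin{lemma}\label{conductor}
Let $(\Gamma,H,B)$ be tight.
\begin{itemize}
\item[(i)] The ring $B$ is finite over $B_L$. The algebra $K_L\Lambda_L$ is central simple over $K_L$ of degree $\dim L$, and $K_L$ is generated by the traces of the elements of $\Lambda_L$.
\item[(ii)] If a closed two-sided ideal $I\subset\Lambda$ has non-zero image in $\Lambda_L$, then this image contains a non-zero ideal of $B_L$.
\end{itemize}
\end{lemma}

\begin{proof}
We use Razmyslov's method of absorbing traces. Put $n=\dim L$. There is a multilinear non-commutative polynomial $f(X_1,\dots,X_{n^2};Y)$ over $\bfZ$, alternating in the $X_i$, whose values on $n\times n$ matrices over any field are scalar and not all zero \cite[\S1.4]{Rowen}. Since $f$ is alternating,
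\begin{equation}\label{absorb}
f\big((T-\gamma)X_1,\dots,(T-\gamma)X_{n^2};Y\big)=\det(T-\gamma\mid L)^n\,f(X;Y).
\end{equation}
Let $C$ be the closed subring generated by the coefficients of $\det(T-\gamma\mid L)^n$ for $\gamma\in\Gamma$. By tightness $B$ is finite over $C$.

The image of $I$ spans $\End(L)$. So the values of $f$ on this image generate a non-zero closed subgroup $\fc$ of $Z_L$, and $\fc$ is a $C$-module by \eqref{absorb}. In particular $C\subset B_L$. Now $\fc Z_L$ lies in the image of $I$ and is an ideal of the ring $CZ_L$. The ring $B_L$ is finite over $CZ_L$ and has the same fraction field. This proves (ii) and the first claim of (i).

The finite-dimensional $K_L$-algebra $K_L\Lambda_L$ spans $\End(L)$ and has center $K_L$. Hence it is central simple of degree $n$, and its traces lie in $K_L$. Conversely $z=\tr(z\lambda)/\tr\lambda$ for $z\in Z_L$ and any $\lambda$ of non-zero trace.
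\end{proof}

\begin{lemma}\label{reduction}
Let $(\Gamma,H,B)$ be a triple and let $\Oo\supset B$ be a discrete valuation ring with fraction field $K$ and residue field $k$. Let $\ov H$ be the Zariski closure of $\Gamma$ in $\GL(\Oo M\otimes\ov k)$, and put $\fh_\Oo=\fh\cap\End(\Oo M)$.
\begin{itemize}
\item[(i)] One has $\dim\ov H\le\dim H$.
\item[(ii)] If $k$ has characteristic $0$, then $\Lie\ov H\subset\fh_\Oo\otimes\ov k$.
\item[(iii)] If in addition $\Lie\ov H$ is semisimple of dimension $\dim H$, then it is simple and $\Gamma$ acts on it by inner automorphisms.
\end{itemize}
\end{lemma}

\begin{proof}
The schematic closure of $H$ in $\GL(\Oo M)$ is flat over $\Oo$ and its special fiber contains $\ov H$. In residue characteristic $0$ it is smooth with Lie algebra $\fh_\Oo$. This gives (i) and (ii). In case (iii) the Lie algebra $\fh_\Oo$ has semisimple fibers. Its two geometric fibers then have the same type, and its automorphism scheme is an extension of a finite \'etale group by the adjoint group \cite[XXII, XXIV]{SGA}. So an automorphism which is inner over $K$ is inner over $k$.
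\end{proof}

\section{The level}\label{level}

\subsection{Main assumptions}\label{assumptions}
Let $\Pi$ be a profinite group and $A$ a coefficient ring of characteristic $0$ with fraction field $K$. We consider a homomorphism $\rho:\Pi\to H(K)$ with the following properties:
\begin{enumerate}
\item $H$ is a split simple adjoint group, whose dimension we denote by $d$;
\item $\Pi$ acts continuously on some $A$-lattice in $\fh$;
\item $\Gamma=\rho(\Pi)$ is topologically finitely generated;
\item $\Gamma$ is Zariski dense in $H$.
\end{enumerate}
Splitness can always be achieved by enlarging $A$. Since $\Gamma$ is virtually pro-$p$, (3) is automatic when $\Pi$ is the Galois group $G_{F,S}$ of the maximal extension of a number field $F$ unramified outside a finite set $S$.

Let $A_0$ be the \emph{adjoint trace ring}, i.e., the closed subring of the normalization of $A$ generated by the coefficients of the characteristic polynomials of $\Gamma$ on $\fh$. We follow \cite{CLM} in measuring the image over this ring. Put
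$$\mR=A_0[\Gamma]\subset\End(\fh),\qquad \mL=\fh\cap\mR.$$
These objects do not change on passing to the tight triple $(\Gamma,H,B)$ given by Lemma \ref{tight}, and we do so in the proof of Theorem \ref{main}. Then $B$ is finite over $A_0$. So $A_0$ is a coefficient ring and $\mR$ is finite over it.

We write $r*X$ for the action of $r\in\mR$ on $X\in\fh$. Inside $\End(\fh)$ we have $\gamma*X=\gamma X\gamma^{-1}$ for $\gamma\in\Gamma$, and $Y*X=[Y,X]$ for $Y\in\mL$. This action makes $\mL$ an $\mR$-module. If $a\in A_0$ and $N\subset p^2a\mL$ is an $\mR$-submodule, then $[N,N]\subset p^2aN$. The denominator of the term of degree $n$ in the Campbell--Hausdorff series has $p$-adic valuation at most $(n-1)/(p-1)$. Hence $\exp N$ is a group and
\begin{equation}\label{BCH}
\log(\exp X\exp Y)\equiv X+Y\pmod{paN}\qquad(X,Y\in N).
\end{equation}

\begin{lemma}
There is a largest $\mR$-submodule $\mM\subset p^2\mL$ with $\exp\mM\subset\Gamma$.
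\end{lemma}

\begin{proof}
Let $N$ be the sum of two such submodules. By \eqref{BCH} the group $\Gamma\cap\exp(p^iN)$ surjects onto $p^iN/p^{i+1}N$ for all $i\geq0$. As $\Gamma$ is closed, it contains $\exp N$. The lemma follows because $\mL$ is Noetherian.
\end{proof}

\begin{definition}
The \emph{level} of $\rho$ is the discriminant of $\mM$, i.e., the ideal $\fl\subset A_0$ generated by the elements $\det\big(\tr(X_iY_j)\big)_{1\le i,j\le d}$ with $X_i,Y_j\in\mM$.
\end{definition}

This definition needs no integral model of $H$. Corollary \ref{congruence} compares it with the definition by principal congruence subgroups.

\subsection{Possible zeros of the level}
A \emph{point} is a maximal ideal $x$ of $A_0[1/p]$. Its residue field is finite over $\bfQ_p$. By \cite[Theorem 1]{Taylor} the reduction of the trace at $x$ is the trace of a semisimple representation $\rho_x:\mR\to M_d(\ov\bfQ_p)$. We call $x$ \emph{dense} if $\rho_x$ is irreducible and $\rho_x(\Gamma)$ is infinite. If $\rho$ specializes at $x$ to a representation with values in a simple adjoint group, then $\rho_x$ is the semisimplification of its adjoint representation. In that case $x$ is dense exactly when the specialization has Zariski dense image.

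\begin{thm}\label{main}
The ideal $\fl$ is non-zero. It vanishes at a point $x$ if and only if $x$ is not dense.
\end{thm}

For the next two statements, let $G$ be a split simple adjoint group over $\bfZ_p$ with Lie algebra $\fg$. Assume that $H=G_K$ and that $\rho$ is a continuous homomorphism $\Pi\to G(A)$.

\begin{cor}\label{congruence}
Suppose that $A=A_0$. Then $\Gamma$ contains the kernel of $G(A)\to G(A/\fl)$. Every ideal with this property vanishes at each point at which $\fl$ does.
\end{cor}

\begin{proof}
We have $\mM\subset\fg(A)$ and the trace form is $A$-valued on $\fg(A)$. So $\fl\,\fg(A)\subset\mM$ by Cramer's rule. Since $\fl\subset p^2A$, the kernel in question is $\exp(\fl\,\fg(A))$. A principal congruence subgroup of level prime to $x$ has Zariski dense image at $x$. Thus the second claim follows from Theorem \ref{main}.
\end{proof}

Now let $\Pi=G_{F,S}$, where $S$ contains the places above $p$. We say that $\rho$ is \emph{nearly ordinary} if for each $v\mid p$ the image of the decomposition group $D_v$ lies in a Borel subgroup over $\ov K$. Let $y$ be a maximal ideal of $A[1/p]$ and let $r:\Pi\to G(\ov\bfQ_p)$ be a semisimplification of the specialization at $y$. This means its projection to a Levi factor of a minimal parabolic subgroup containing the image. We call $y$ \emph{regular} if each $r(D_v)$, $v\mid p$, contains a regular semisimple element. This is a condition in characteristic $0$ and does not restrict the residual representation.

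Let $J$ be the Zariski closure of $r(\Pi)$ and $\fj$ its Lie algebra. For Borel subgroups $B_v\supset r(D_v)$ with Lie algebras $\fb_v$ we set
$$\Sel\big(r,(B_v)\big)=\ker\Big(H^1(G_{F,S},\fg/\fj)\to\prod_{v\mid p}H^1\big(D_v,\fg/(\fj+\fb_v)\big)\Big).$$
At a regular point there are only finitely many choices for the $B_v$.

\begin{thm}\label{selmer}
Let $\rho$ be nearly ordinary and let $y$ be regular. If $\Sel(r,(B_v))=0$ for every choice of the $B_v$, then $\fl$ does not vanish at $y$.
\end{thm}

Theorem \ref{main} will be proved in section \ref{quotients} and Theorem \ref{selmer} in section \ref{sel}. Here we treat the parts of Theorem \ref{main} that need no further preparation.

\begin{prop}\label{easy}
\begin{itemize}
\item[(i)] Dense points exist.
\item[(ii)] If $\fl$ does not vanish at $x$, then $x$ is dense.
\item[(iii)] If $x$ is dense, then the Lie algebra $\fh_x$ of the Zariski closure of $\rho_x(\Gamma)$ is simple of dimension $d$, and the action of $\Gamma$ on $\fh_x$ is isomorphic to $\rho_x$.
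\end{itemize}
\end{prop}

\begin{proof}
(i) By Burnside's theorem some $d^2$ elements $\gamma_i\in\Gamma$ satisfy $\Delta=\det(\tr\gamma_i\gamma_j)\neq0$. By Jordan's theorem there is an $n$ such that $n$-th powers commute in every finite subgroup of $\GL_d(\ov\bfQ_p)$. By density some commutator $w$ of two $n$-th powers in $\Gamma$ is non-trivial. Then $t=\tr((w-1)\gamma_i)\neq0$ for some $i$. Every point at which $\Delta t$ does not vanish is dense.

For (ii) and (iii) choose a discrete valuation ring $\Oo$ of the fraction field of $B$ which dominates the local ring at $x$. We use the notation of Lemma \ref{reduction}. The semisimplified reduction of every $\Gamma$-stable $\Oo$-lattice in $\fh$ is $\rho_x$.

(ii) The trace form is the Killing form of $\fh_\Oo$. By assumption it is unimodular and $\mM$ spans $\fh_\Oo$. Since $\exp\mM\subset\Gamma$, the reduction of $\mM$ lies in $\Lie\ov H$. So $\Lie\ov H=\fh_\Oo\otimes\ov k$ is semisimple, and hence simple. Thus $\Gamma$ acts on it irreducibly and with infinite image.

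(iii) Here $\Lie\ov H$ is a non-zero submodule of the irreducible module $\fh_\Oo\otimes\ov k$, so the two are equal. The adjoint representation of $\ov H$ is therefore isomorphic to its defining representation, which is faithful and irreducible. It follows that $\Lie \ov H$ is semisimple, and Lemma \ref{reduction}(iii) applies.
\end{proof}

\begin{prop}\label{oneelement}
Let $x$ be dense.
\begin{itemize}
\item[(i)] There is a $c\in pA_0$ with $c(x)\neq0$ such that $c\mR$ lies in the image of $\Lambda$.
\item[(ii)] If some $\gamma\in\Gamma\cap(1+p^2c^2\mR)$ has $\rho_x(\gamma)\neq1$, then $\fl$ does not vanish at $x$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Use $f$ and $C$ from the proof of Lemma \ref{conductor}, with $L=\fh$. Since $\rho_x$ is irreducible, some value $z$ of $f$ at elements of $\Gamma$ has $\rho_x(z)\neq0$. We have $dz=\tr z\in A_0$, and $Cz$ lies in the image of $\Lambda$. The coefficients of a monic polynomial are polynomials over $\bfZ[1/d]$ in those of its $d$-th power. As $A_0$ is finite over $C$, it follows that $p^kA_0\subset C$ for some $k$. Take $c=p^{k+1}dz$.

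(ii) Put $X=\log\gamma\in p^2c^2\mL$ and $N_m=c^m\mR*X$. By \eqref{BCH} the logarithm defines a continuous $\Gamma$-equivariant homomorphism
$$\Gamma\cap\exp N_m\to N_m/N_{m+2}.$$
Its image $U_m$ is therefore a $\Lambda$-submodule. We claim that $U_m$ generates $N_m/N_{m+2}$ over $\mR$. This is clear for $m=0$. If it holds for $m$, then (i) gives
\begin{equation}\label{step}
U_m\supset c\mR*U_m=N_{m+1}/N_{m+2},
\end{equation}
and the claim for $m+1$ follows from Nakayama's lemma.

So \eqref{step} holds for all $m$. Since $\Gamma$ is closed, it contains $\exp N_1$, i.e., $N_1\subset\mM$. Now $\rho_x(N_1)$ spans a non-zero $\Gamma$-stable subspace of $\fh_x$, and hence all of it. The trace form on $\fh_x$ is its Killing form, which is non-degenerate.
\end{proof}

\section{Families of modular forms}
Let $\rho$ be the projective Galois representation of a non-CM cuspidal Hida family. It satisfies (1)--(4) with $H=\PGL_2$. A point fails to be dense when the specialization is reducible, dihedral, or has projective image $A_4$, $S_4$ or $A_5$. Theorem \ref{main} says that these are exactly the zeros of the level. This includes the case $p=2$ and the case of a scalar residual representation, both of which are excluded in \cite{CLM}. When $J$ is a maximal torus, $\fg/\fj$ is a sum of two inverse characters. When $J$ is the normalizer of such a torus, $\fg/\fj$ is induced from a character of a quadratic field. These are the representations underlying the Kubota--Leopoldt and anticyclotomic Katz $p$-adic $L$-functions in \cite{Hida}.

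For a Siegel family of genus two with Zariski dense image in $H={\rm PGSp}_4$, the comparisons in \cite{HT} and \cite{Conti} each concern one kind of functorial lift, which is singled out by the residual hypotheses. Theorem \ref{main} covers simultaneously the points of Eisenstein, Saito--Kurokawa, Yoshida, twisted Yoshida and symmetric cube type.

Theorem \ref{main} needs only a finitely generated stable lattice, not a free one. It therefore applies to families which are given as pseudo-representations.

\section{Ruling out small normal subgroups}\label{normal}
In this section $K$ has either characteristic.

\begin{thm}\label{NST}
Let $(\Gamma,H,B)$ be a tight triple and $N\neq1$ a closed normal subgroup of $\Gamma$. Then there is a non-zero $a\in B$ such that the image of $\Gamma(a)$ in $\Gamma/N$ is abelian.
\end{thm}

We may enlarge $B$, and we may assume that
\begin{equation}\label{full}
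\Gamma(a)\neq1\quad\text{for all }a\neq0.
\end{equation}
The group $N$ is Zariski dense. So it contains a semisimple element $g$ whose centralizer in $H(\ov K)$ is a maximal torus. We will show that $\Gamma(a)\subset N\cdot Z_\Gamma(g)$ for some $a\neq0$. Let $\pi$ be the projection of $\End(\fh)$ onto the image of $1-\Ad g$ along its kernel.

For a non-zero non-unit $c\in B$ and $X\in\mE[1/c]$, let $v_c(X)$ be the supremum of the integers $j$ with $X\in c^j\mE$. We say that $c$ is \emph{sufficiently divisible} if it is a multiple of a non-zero element of $B$ fixed in advance. In this way we can arrange that finitely many given polynomial maps over $K$ are defined over $B[1/c]$. The terms $O(1)$ below may depend on $c$ and on these maps, but not on the element of $\Gamma$ being considered.

The group $H$ is smooth, so the linear parts of its equations at $1$ cut out $\fh$. Hence for sufficiently divisible $c$, every $\gamma\in\Gamma(c^j)$ can be written as
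\begin{equation}\label{tangent}
\gamma-1=X+R,\qquad X\in\fh,\quad v_c(R)\geq2j-O(1).
\end{equation}

We recall the structure of the adjoint representation, see \cite[\S1]{Pink} and \cite[\S\S10--11]{Steinberg}. There is exactly one non-trivial composition factor, unless $K$ has characteristic $2$ and the type is $B_n$, $C_n$ ($n\geq2$) or $F_4$, or $K$ has characteristic $3$ and the type is $G_2$. In these \emph{special} cases there are two, $L_s$ and $L_\ell$, whose non-zero weights are the short and the long roots respectively. In the special cases $B_2$, $F_4$, $G_2$ there is an isogeny $\psi:H\to H$, defined over $\bfF_p$, whose square is the Frobenius. It satisfies $L_s\circ\psi\cong L_\ell$, and $L_s$ is the only non-trivial composition factor of $\ker d\psi$.

\begin{lemma}\label{module}
There exist an $H$-submodule $\fm\subset\fh$, a normal subring $B_0$ over which $B$ is finite, and a non-zero $c_0\in B_0$ with the following properties.
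\begin{itemize}
\item[(i)] For each $b\in B_0$ some $z_b\in\Lambda$ acts by $c_0b$ on the non-trivial composition factors of $\fm$ and by $0$ on the trivial ones.
\item[(ii)] Every non-zero ideal of $B_0$ contains a non-zero non-unit $c$ such that each $\gamma\in\Gamma(c^j)$ can be written as $1+X+R$ with $X\in\fm$ and $v_c(R)\geq\frac43j-O(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\fm=\fh$, then (ii) follows from \eqref{tangent}. If $\fh$ has only one non-trivial factor $L$, we take $\fm=\fh$ and $B_0=B_L$, and apply Lemma \ref{conductor}(ii) to the augmentation ideal. So assume that we are in a special case. We abbreviate the subscripts $L_s,L_\ell$ to $s,\ell$. We identify $H$ and these representations with their models over $\bfF_p$, so that automorphisms of $\ov K$ act on $H(\ov K)$.

The special types have no diagram automorphisms. Therefore two homomorphisms $\Gamma\to H(\ov K)$ with dense image are conjugate as soon as they give isomorphic representations on $L_s$, or on $L_\ell$. Indeed, an intertwiner normalizes the image of $H$ and acts on it by an inner automorphism.

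Let $\theta$ be an automorphism of $\ov K$ fixing $K_s$. Then $\gamma$ and $\theta(\gamma)$ have the same trace on $L_s$, so $\theta$ acts on $\Gamma$ as conjugation by an element of $H(\ov K)$. Hence it fixes the traces of $\Gamma$ on $L_\ell$. It also fixes the closed $B_s$-module which they generate, and so it fixes $K_\ell$. The same holds with $s$ and $\ell$ exchanged. Thus $B_s^q\subset B_\ell$ and $B_\ell^q\subset B_s$ for some power $q$ of $p$. We take for $B_0$ the ring $B_s^q$ of $q$-th powers. Let $P_s,P_\ell\subset\Lambda$ be the annihilators of $L_s,L_\ell$. There are three possibilities.

\emph{Neither annihilator contains the other.} Take $\fm=\fh$. Apply Lemma \ref{conductor}(ii) to $L_s$ and the intersection of $P_\ell$ with the augmentation ideal, and then again with $s$ and $\ell$ exchanged. Choose a non-zero $c_0\in B_0$ in both of the resulting ideals, and let $z_b$ be the sum of two elements which induce $c_0b$ on $L_s$ and on $L_\ell$ respectively.

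\emph{One annihilator strictly contains the other.} Say $P_s\subsetneq P_\ell$, the other case being symmetric. By Lemma \ref{conductor}(ii) the image of $P_\ell$ in $\Lambda_s$ contains $aB_s\Lambda_s$ for some non-zero $a\in B_s$. By the Artin--Rees lemma, if $k$ is large and $\gamma\in\Gamma(a^k)$, then $\gamma-1$ maps into $aB_s\Lambda_s$. Hence $\gamma-1\in P_\ell+P_s=P_\ell$, and so $\gamma=1$. This contradicts \eqref{full}.

\emph{The annihilators are equal.} This is the case of the Suzuki and Ree groups. The topological isomorphism $\Lambda_s\cong\Lambda_\ell$ induces an isomorphism $\theta:K_s\to K_\ell$. An element $b\in K_s$ lies in $B_s$ if and only if there is a non-zero $z\in Z_s$ with $zb^n\in Z_s$ for all $n$, and the same $z$ works for all $b$. So $\theta$ restricts to a topological isomorphism $B_s\to B_\ell$. Extend $\theta$ to an automorphism of $\ov K$. It preserves the integral closure $\ov B$ of $B$.

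By Lemma \ref{conductor}(i) we have $\dim L_s=\dim L_\ell$, and the action of $\Gamma$ on $L_\ell$ is the $\theta$-twist of its action on $L_s$. In types $B_n$, $C_n$ with $n\geq3$ one dimension is at most $3n$ and the other is at least $2n(n-1)>3n$. So the type is $B_2$, $F_4$ or $G_2$. Since $L_\ell\cong L_s\circ\psi$, after enlarging $B$ there is an $h\in H(K)$ with
\begin{equation}\label{suzuki}
\theta(\gamma)=h\,\psi(\gamma)\,h^{-1}\qquad(\gamma\in\Gamma).
\end{equation}
We take $\fm=\ker d\psi$. Then (i) follows from Lemma \ref{conductor}(ii).

Applying \eqref{suzuki} twice shows that $\theta^2(t)=t^p$ whenever $t$ is the trace on $L_s$ of an element of $\Gamma$. As $\theta(B_0)\subset B_s$, the map $\theta^2$ is continuous on $B_0$. So the identity extends to the traces of elements of $\Lambda$, and hence to all of $K_s$.

Given a non-zero ideal of $B_0$, choose a sufficiently divisible non-unit $b\neq0$ in it. After replacing $b$ by $b^q$ we have $\theta(b)\in B_0$. Put $c=b^3\theta(b)^2$. Then
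$$\theta(c)^3=b^{6p}\theta(b)^9\quad\text{is divisible by}\quad c^4=b^{12}\theta(b)^8.$$
If $\gamma\in\Gamma(c^j)$, the matrix entries of $\theta(\gamma)-1$ lie in $\theta(c)^{j-O(1)}\ov B$. By \eqref{suzuki} and the normality of $B$ we obtain $v_c(\psi(\gamma)-1)\geq\frac43j-O(1)$. So the element $X$ of \eqref{tangent} satisfies $v_c(d\psi(X))\geq\frac43j-O(1)$. This gives (ii).
\end{proof}

\begin{lemma}\label{projector}
After possibly replacing $B_0$ by a smaller normal subring over which $B$ is finite, there is a non-zero non-unit $c\in B_0$ with the following properties.
\begin{itemize}
\item[(i)] The approximation in Lemma \ref{module}(ii) holds for $c$.
\item[(ii)] For each $b\in B_0$ some element of $\Lambda$ acts on $\fm$ as $bc\pi$.
\item[(iii)] One has $c\pi=(1-\Ad g)P(\Ad g)$ on $\End(\fh)$ for some $P\in B_0[T]$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Lambda_\fm$ be the image of $\Lambda$ in $\End(\fm)$. We first find a non-zero $c_1\in B_0$ and an idempotent $e$ with $c_1B_0e\subset\Lambda_\fm$, where $e$ acts by $1$ on the non-trivial composition factors and by $0$ on the others.

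In characteristic $0$ we take $e=1$ and $c_1=c_0$. In characteristic $p$ let $q\geq\dim\fm$ be a power of $p$. Then $z_1^q=c_0^qe$ for an idempotent $e$ of the required kind. On $e\fm$ the operator $ez_be-c_0b$ is nilpotent. Therefore
$$(z_1^qz_bz_1^q)^q=c_0^{2q^2+q}\,b^q\,e.$$
We replace $B_0$ by $B_0^q$ and put $c_1=c_0^{2q^2+q}$. Lemma \ref{module}(ii) remains true, since if it holds for $c$ it holds for $c^q$.

Let $Q\in B_0[T]$ be the product of the minimal polynomials over $K_0={\rm Frac}(B_0)$ of the eigenvalues of $\Ad g$ other than $1$. Then $Q(1)\neq0$ and $Q(1)\pi=Q(1)-Q(\Ad g)$. So (iii) holds whenever $Q(1)$ divides $c$ in $B_0$. This also shows that $\pi|_\fm\in K_0\Lambda_\fm$.

The operator $\pi(1-e)\pi$ kills every composition factor of $\fm$, so it is nilpotent. Expanding a large power of $\pi=\pi e\pi+\pi(1-e)\pi$, we see that $\pi|_\fm$ is a $K_0$-linear combination of elements $\lambda e\mu$ with $\lambda,\mu\in\Lambda_\fm$. Clearing denominators gives a non-zero $c_2\in B_0$ with $c_2B_0\pi|_\fm\subset\Lambda_\fm$. Now choose $c\in c_2Q(1)B_0$ by Lemma \ref{module}(ii).
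\end{proof}

Fix such a $c$. Put $E_1=\mE\cap{\rm im}\,\pi$ and $E=E_1\oplus(\mE\cap\ker\pi)$. By Lemma \ref{projector}(iii) we have $c\mE\subset E\subset\mE$. For $j\geq3$ let $S_j=N\cap(1+c^jE)$, and let $W_j$ be the image of the homomorphism
$$S_j\to E_1/c^2E_1,\qquad n\mapsto c^{-j}\pi(n-1).$$
This is a subgroup which is stable under $\Ad g$.

\begin{lemma}\label{stable}
There are a $j_0\geq3$ and a $B_0$-submodule $W\subset E_1/c^2E_1$ such that $W_j=W$ for all $j\geq j_0$.
\end{lemma}

\begin{proof}
The map $n\mapsto n-1$ is a continuous $\Gamma$-equivariant homomorphism from $N\cap\Gamma(c^j)$ to $c^j\mE/c^{2j}\mE$, where $\Gamma$ acts by conjugation. So its image is a $\Lambda$-submodule.

Let $n\in S_j$ and $b\in B_0$, and let $\lambda\in\Lambda$ act on $\fm$ as $bc\pi$. Choose $n'\in N$ with $n'-1\equiv\lambda\cdot(n-1)$ modulo $c^{2j}\mE$. Both $\lambda$ and $bc\pi$ preserve $\mE$. So Lemma \ref{projector}(i) gives
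$$v_c\big(n'-1-bc\pi(n-1)\big)\geq\tfrac43j-O(1),$$
uniformly in $n$ and $b$. For large $j$ the right side is at least $j+4$. Then $n'\in S_{j+1}$, and its class is $b$ times the class of $n$. Thus $W_j\subset B_0W_j\subset W_{j+1}$ for large $j$. The lemma follows because $E_1/c^2E_1$ is a Noetherian $B_0$-module.
\end{proof}

\begin{proof}[Proof of Theorem \ref{NST}]
Let $\gamma\in\Gamma(c^{j_0})$ and suppose that $\pi(\gamma-1)=c^iy$ with $y\in E_1$ and $i>j_0$. We claim that there is an $n\in S_{i-1}$ with $\pi(n\gamma-1)\in c^{i+1}E_1$.

The commutator $u=\gamma g\gamma^{-1}g^{-1}$ lies in $N$, and
$$u-1=(\gamma-g\gamma g^{-1})\,g\gamma^{-1}g^{-1}\in c^i(1-\Ad g)y+c^{i+3}\mE.$$
So $u\in S_i$ and the class of $(1-\Ad g)y$ lies in $W$. Applying $P(\Ad g)$, we find that the class of $cy$ lies in $W=W_{i-1}$. Hence there is an $n\in S_{i-1}$ with $\pi(n-1)\equiv-c^iy$ modulo $c^{i+1}E_1$. Moreover
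$$\pi\big((n-1)(\gamma-1)\big)\in c^{i+j_0-2}E_1\subset c^{i+1}E_1.$$
This proves the claim. Note that $n\gamma$ again lies in $\Gamma(c^{j_0})$.

Every $\gamma\in\Gamma(c^{j_0+2})$ satisfies the hypothesis with $i=j_0+1$. We apply the claim repeatedly. The product of the elements $n$ converges, and its limit $n_\infty$ lies in $N$ because $N$ is closed. Then $\pi(n_\infty\gamma-1)=0$, so $n_\infty\gamma$ commutes with $g$. Thus $\Gamma(c^{j_0+2})\subset N\cdot Z_\Gamma(g)$, and $Z_\Gamma(g)$ is abelian.
\end{proof}

\section{Ruling out unexpected quotients}\label{quotients}
A \emph{simple quotient} of $\Gamma$ is a continuous surjection $\sigma$ onto a compact $p$-adic Lie group whose Lie algebra $\fs$ is simple over $\bfQ_p$. The algebra $\Lambda$ acts on $\fs$ through the adjoint representation. We write $\delta(\fs)$ for the dimension of a simple factor of $\fs\otimes\ov\bfQ_p$.

The image under $\sigma$ of a closed normal subgroup is either finite or open. In the first case we call the subgroup \emph{negligible}. If two subgroups are not negligible, then neither is the closure of their commutator subgroup, and hence neither is their intersection. Passing to an open subgroup of $\Gamma$, or dividing by a negligible subgroup, gives a simple quotient with the same Lie algebra.

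\begin{lemma}\label{degenerate}
Let $(\Gamma,H,B)$ be tight, let $\sigma$ be a simple quotient, and suppose that $\Gamma(a)$ is negligible for some $a\neq0$. Then there exist a height one prime $\fp\ni a$ of $B$, an open subgroup $\Gamma_1\subset\Gamma$ and a triple $(\Gamma',H',B')$ such that:
\begin{itemize}
\item[(i)] $\Gamma'$ is the quotient of $\Gamma_1$ by a negligible subgroup, $B'$ is a finite extension of $B/\fp$, and $\dim H'\le\dim H$;
\item[(ii)] if $\dim H'=\dim H$, then the new triple is tight;
\item[(iii)] if moreover $p\notin\fp$, then $\Gamma_1=\Gamma$ and $\fh'$ is obtained by extension of scalars from the reduction of a $\Gamma$-stable $B_\fp$-lattice in $\fh$.
\end{itemize}
\end{lemma}

\begin{proof}
For a height one prime $\fp$ containing $a$, let $\Gamma_\fp$ be the kernel of the action on $M\otimes k(\fp)$. Since $M$ is reflexive, some term of the lower central series of $\bigcap_\fp\Gamma_\fp$ lies in $\Gamma(a)$. So this intersection is negligible, and hence so is one of the finitely many $\Gamma_\fp$.

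Apply Lemma \ref{reduction} with $\Oo=B_\fp$. The representation $M\otimes k(\fp)$ is bounded over $B/\fp$. Let $\Gamma_1$ be the preimage of the identity component $\ov H^0$. It is open, being the kernel of a bounded representation with finite image. The map from $\ov H^0$ to the product of the simple adjoint factors of its semisimple quotient has solvable kernel. Therefore for one of these factors $H'$ the kernel of $\Gamma_1\to H'$ is negligible. This gives (i).

If $\dim H'=\dim H$, then $\ov H^0$ is isogenous to $H'$. So the eigenvalues of an element of $\Gamma_1$ on $M\otimes k(\fp)$ are integral over the ring generated by its eigenvalues on $\fh'$. Applying this to powers of the elements in Definition \ref{triple} gives (ii). Part (iii) follows from Lemma \ref{reduction}(ii) and (iii), which show that $\Gamma_1\to H'$ extends to $\Gamma$.
\end{proof}

\begin{thm}\label{Q}
Let $(\Gamma,H,B)$ be a triple and let $\sigma$ be a simple quotient of $\Gamma$. Then $K$ has characteristic $0$ and $\delta(\fs)\le\dim H$. If $\delta(\fs)=\dim H$, then every element of $\Lambda$ which annihilates $\fh$ also annihilates $\fs$.
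\end{thm}

\begin{proof}
We use induction on $\dim H$. By Lemma \ref{tight} we may assume that the triple is tight, and among tight triples with given $\dim H$ we use induction on the Krull dimension of $B$.

Suppose that some $\Gamma(a)$ with $a\neq0$ is negligible. The induction hypothesis applies to the triple given by Lemma \ref{degenerate}. So $p\notin\fp$ and $\delta(\fs)\le\dim H'\le\dim H$. If equality holds throughout, then by Lemma \ref{degenerate}(iii) the annihilator of $\fh$ annihilates $\fh'$, and hence $\fs$.

Suppose now that no such $\Gamma(a)$ is negligible. Then no $\sigma(\Gamma(a))$ is abelian, so $\sigma$ is injective by Theorem \ref{NST}. Thus $\Gamma$ is a $p$-adic Lie group with Lie algebra $\fs$, and every $\Gamma(a)$ with $a\neq0$ is open.

If $K$ has characteristic $0$, the logarithm on $\Gamma(p^2)$ gives a $\Lambda$-equivariant embedding of Lie algebras $\fs\to\fh$. Its image spans $\fh$ by irreducibility. So $\fh\otimes\ov K$ is a simple factor of $\fs\otimes\ov K$, and all the assertions hold.

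It remains to exclude characteristic $p$. Let $U\subset\Gamma$ be an open uniform subgroup and let $U_k$ be the set of its $p^k$-th powers. The $U_k$ form a basis of open subgroups and $[U,U_k]\subset U_{k+1}$, see \cite[Chapters 3, 4 and 8]{DDMS}. The group $U$ is Zariski dense in the adjoint group $H$. So there are $u_1,\dots,u_m\in U$ with no common non-zero fixed vector in $\fh$. The linear map
\begin{equation}\label{inj}
X\mapsto\big(X\bmod\fh,\ (\Ad u_1-1)X,\dots,(\Ad u_m-1)X\big)
\end{equation}
is then injective on $\End(\fh)$. For a sufficiently divisible non-unit $c\neq0$ it has a left inverse over $B[1/c]$.

Let $f_k$ be the minimum of $v_c(y-1)$ for $y\in U_k$. It is finite, and it is positive for large $k$ because $\Gamma(c)$ is open. Since $y^p-1=(y-1)^p$, we have $f_{k+1}\geq pf_k$. In particular $f_k\to\infty$. If $y\in U_k$ attains the minimum, then
$$(\Ad u_i-1)(y-1)=(u_iyu_i^{-1}y^{-1}-1)\,y\in c^{2f_k}\mE.$$
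Together with \eqref{tangent} and \eqref{inj} this gives $f_k\geq2f_k-O(1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{easy}(i) and (ii) it suffices to show that $\fl$ does not vanish at a dense point $x$.

Let $\fs$ be the Lie algebra of the compact group $\rho_x(\Gamma)$. It is a $\bfQ_p$-subalgebra of $\fh_x$. By Proposition \ref{easy}(iii) it spans $\fh_x$, and so does each of its non-zero ideals. Hence no two non-zero ideals of $\fs$ commute, and $\fs$ is simple. So $\sigma=\rho_x|_\Gamma$ is a simple quotient with $\delta(\fs)=d$.

Let $c$ be as in Proposition \ref{oneelement}(i), and let $\lambda\in\Lambda$ act on $\fh$ as the scalar $c$. Then $\lambda$ acts on $\fs\subset\fh_x$ as $c(x)\neq0$. By the Artin--Rees lemma we have $\Gamma(c^k)\subset1+p^2c^2\mR$ for large $k$, since $p$ divides $c$.

Suppose that $\Gamma(c^k)$ is negligible. Let $\fp\ni c$ and $(\Gamma',H',B')$ be given by Lemma \ref{degenerate}. Theorem \ref{Q} shows that $p\notin\fp$ and $\dim H'=d$. By Lemma \ref{degenerate}(iii) the element $\lambda$ acts on $\fh'$ as $c\bmod\fp=0$. By Theorem \ref{Q} it then annihilates $\fs$, a contradiction.

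Thus $\Gamma(c^k)$ contains an element $\gamma$ with $\rho_x(\gamma)\neq1$, and Proposition \ref{oneelement}(ii) completes the proof.
\end{proof}

\section{Ruling out zeros by Selmer groups}\label{sel}
We now prove Theorem \ref{selmer}. Suppose that $\fl$ vanishes at $y$. By Theorem \ref{main} the specialization at $y$ is not Zariski dense, so $J\neq G$. We will construct a non-zero Selmer class.

Since $\fl\neq0$, the local ring $A[1/p]_y$ has a one-dimensional quotient domain in which $\fl$ has non-zero image. Normalizing and completing gives a local homomorphism $A[1/p]_y\to k[[t]]$ which does not kill $\fl$, with $k$ finite over $\bfQ_p$. We obtain $\rho_t:\Pi\to G(k[[t]])$, continuous modulo every power of $t$. We may enlarge $k$ and extract roots of $t$.

Let $\mu$ be a cocharacter which contracts the specialization at $y$ to $r$. Conjugating by $\mu(t^{1/n})$ for large $n$ and renaming the variable, we may assume that $\rho_t$ reduces to $r$ modulo $t$.

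The flag variety is proper. So the locus in ${\rm Spec}\,A$ over which $D_v$ has a fixed point on it is closed, and by near ordinarity it is all of ${\rm Spec}\,A$. After a further extension we thus get Borel subgroups $\mathbf B_v$ over $k[[t]]$ containing $\rho_t(D_v)$. Let $B_v\supset r(D_v)$ be their reductions.

\begin{lemma}
After conjugating by an element congruent to $1$ modulo $t$, there is an $m\geq1$ such that $\rho_t\bmod t^m$ takes values in $J$, and $\rho_t\bmod t^{m+1}$ defines a non-zero class $\xi\in H^1(G_{F,S},\fg/\fj)$.
\end{lemma}

\begin{proof}
Let $o$ be the base point of $G/J$. If $\rho_t\bmod t^m$ takes values in $J$, then modulo $t^{m+1}$ the point $\rho_t(\gamma)o$ differs from $o$ by $t^m$ times a tangent vector $\xi(\gamma)\in\fg/\fj$. The map $\xi$ is a continuous cocycle. If it is a coboundary, then conjugation by an element congruent to $1$ modulo $t^m$ lets us replace $m$ by $m+1$.

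Start with $m=1$. If the process never stops, then the conjugating elements converge and $\rho_t$ is conjugate into $J(k[[t]])$. The image of $\mM$ then lies in $\fj\otimes k[[t]]$, which has rank less than $d$. So $\fl$ maps to zero, a contradiction.
\end{proof}

\begin{lemma}
The class $\xi$ lies in $\Sel(r,(B_v))$.
\end{lemma}

\begin{proof}
Choose $\tau\in D_v$ with $r(\tau)$ regular semisimple. Then $r(\tau)$ has no non-zero fixed vector in the tangent space $\fg/\fb_v$ of the flag variety. So $B_v$ has a unique lift over $k[t]/t^m$ which is fixed by $\rho_t(\tau)$, namely $\mathbf B_v\bmod t^m$.

The $J$-orbit of $B_v$ is smooth and is stable under $\rho_t(\tau)\bmod t^m$. By Hensel's lemma it too contains a fixed lift of $B_v$. Hence $\mathbf B_v\bmod t^m$ lies in this orbit. We can therefore write $\mathbf B_v=hu\,B_v\,(hu)^{-1}$, where $h\in J(k[[t]])$ is congruent to $1$ modulo $t$ and $u\in G(k[[t]])$ is congruent to $1$ modulo $t^m$.

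Conjugating $\rho_t$ by $h^{-1}$ does not change $\xi$, and conjugating by $u^{-1}$ changes it by a coboundary. So we may assume that $\rho_t(D_v)\subset B_v(k[[t]])$. Then for $\gamma\in D_v$ the vector $\xi(\gamma)$ is tangent to the orbit $B_vo$, i.e., it lies in $(\fb_v+\fj)/\fj$.
\end{proof}

Thus $\Sel(r,(B_v))\neq0$, which proves Theorem \ref{selmer}.

\begin{thebibliography}{DDMS99}

\bibitem[AB21]{AB}
S.~Arias-de-Reyna and G.~B\"ockle, \emph{Deformation rings and images of Galois representations}, arXiv:2107.03114.

\bibitem[Bel19]{Bel}
J.~Bella\"iche, \emph{Image of pseudo-representations and coefficients of modular forms modulo $p$}, Adv. Math. \textbf{353} (2019).

\bibitem[BK20]{BK}
T.~Berger and K.~Klosin, \emph{Irreducibility of limits of Galois representations of Saito--Kurokawa type}, arXiv preprint (2020).

\bibitem[BZ19]{BZ}
D.~E.-C. Ben-Ezra and E.~Zelmanov, \emph{On pro-$2$ identities of $2\times2$ linear groups}, arXiv:1910.05805.

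\bibitem[CIT15]{CIT}
A.~Conti, A.~Iovita, and J.~Tilouine, \emph{Big image of Galois representations associated with finite slope $p$-adic families of modular forms}, arXiv:1508.01598.

\bibitem[CLM19]{CLM}
A.~Conti, J.~Lang, and A.~Medvedovsky, \emph{Big images of two-dimensional pseudorepresentations}, arXiv:1904.10519.

\bibitem[Con16]{Conti}
A.~Conti, \emph{Galois level and congruence ideal for $p$-adic families of finite slope Siegel modular forms}, arXiv:1612.00105.

\bibitem[DDMS99]{DDMS}
J.~D. Dixon, M.~P.~F. du~Sautoy, A.~Mann, and D.~Segal, \emph{Analytic pro-$p$ groups}, second ed., Cambridge University Press, 1999.

\bibitem[Hid15]{Hida}
H.~Hida, \emph{Big Galois representations and $p$-adic $L$-functions}, Compos. Math. \textbf{151} (2015).

\bibitem[HT15]{HT}
H.~Hida and J.~Tilouine, \emph{Big image of Galois representations and congruence ideals}, Arithmetic and geometry, London Math. Soc. Lecture Note Ser., vol.~420, Cambridge University Press, 2015.

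\bibitem[Lan16]{Lang}
J.~Lang, \emph{On the image of the Galois representation associated to a non-CM Hida family}, Algebra Number Theory \textbf{10} (2016).

\bibitem[Pin98]{Pink}
R.~Pink, \emph{Compact subgroups of linear algebraic groups}, J. Algebra \textbf{206} (1998).

\bibitem[Rib76]{Ribet}
K.~A. Ribet, \emph{A modular construction of unramified $p$-extensions of $\bfQ(\mu_p)$}, Invent. Math. \textbf{34} (1976).

\bibitem[Rie70]{Riehm}
C.~Riehm, \emph{The congruence subgroup problem over local fields}, Amer. J. Math. \textbf{92} (1970).

\bibitem[Row80]{Rowen}
L.~H. Rowen, \emph{Polynomial identities in ring theory}, Academic Press, 1980.

\bibitem[SGA3]{SGA}
M.~Demazure and A.~Grothendieck, \emph{Sch\'emas en groupes III}, Lecture Notes in Math., vol.~153, Springer, 1970.

\bibitem[Ste68]{Steinberg}
R.~Steinberg, \emph{Lectures on Chevalley groups}, Yale University, 1968.

\bibitem[Tay91]{Taylor}
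R.~Taylor, \emph{Galois representations associated to Siegel modular forms of low weight}, Duke Math. J. \textbf{63} (1991).

\bibitem[Zub87]{Zub}
A.~N. Zubkov, \emph{Non-abelian free pro-$p$-groups cannot be represented by $2$-by-$2$ matrices}, Siberian Math. J. \textbf{28} (1987).

\end{thebibliography}

\end{document}
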